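# The almost monodromy correspondence, one chart at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kubota's almost monodromy correspondence between almost flat stably relative bundles and stably relative quasi-representations. The main step corrects an approximate unitary Čech cocycle by one linear interpolation per chart. The same step gives Kubota's other main theorem, the equivalence of smooth and topological almost flatness on manifolds with boundary.

## 1. Introduction

### Previous results

Connes, Gromov and Moscovici [CGM] introduced almost flat bundles and their relation to quasi-representations. Mishchenko and Teleman [MT] gave a topological definition of almost flatness. The difficult direction of the correspondence is to build an exact cocycle from a quasi-representation. The known methods are as follows.

- **Interpolation on dual cells.** Carrión and Dadarlat [CD, Theorems 3.1 and 3.3] proved the absolute correspondence with linear error bounds. They use the Phillips–Stone construction, which sums over ascending edge paths on each dual cell block of an ordered triangulation.
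- **Extension over skeleta.** Hunger [H] proved a version of the correspondence, and compared smooth with simplicial almost flatness. He uses a trivialization lemma and extension theorems for unitary-valued Lipschitz maps and for connections.
- **Projection to a Grassmannian.** Dadarlat [D, §3] takes a spectral projection of an almost idempotent matrix; see [DG, W] for further developments. His Theorem 3.10 recovers a bundle up to isomorphism, without estimates on transition functions. Scoccola and Perea [SP, Theorem A] use approximate frames and thickened Grassmannians to correct an $O(d)$-valued $\varepsilon$-cocycle by at most $9\varepsilon$, for $\varepsilon\le\sqrt2/4$. Their result is in the Frobenius norm, whereas we need operator norm bounds independent of the rank.

Kubota [K] proved the two relative theorems stated below. His proof of Theorem A reduces to [CD]. His proof of Theorem B uses embeddings into trivial bundles, derivative estimates for the resulting projections, and a change-of-cover theorem.

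### What is new

The theorems are Kubota's; the contribution here is a simpler proof. We replace the constructions above by the substitution

$$f_{ij}\ \longmapsto\ \text{unitary part of }\big((1-\chi_k)f_{ij}+\chi_kf_{ik}f_{jk}^*\big),$$

made once for each chart $k$, where $\chi_k$ is a cutoff function. One algebraic identity shows that this turns a cochain of defect $\delta\le1/9$ into a cocycle at distance at most $2\delta$ (Lemma 1). This holds for every finite cover and every unital C\*-algebra. It needs no triangulation, extension theorem, ambient trivial bundle, spectral projection or infinite iteration. To my knowledge this argument is new.

Theorem A is proved in §§2–3 and Theorem B in §4. No result of the papers above is used. We do not revisit Kubota's application to enlargeable manifolds.

The other ingredients are familiar. The passage from bundles to quasi-representations is the relator count of [CD, H]. Averaging followed by polar decomposition is classical in stability theory; compare [Ka]. Uhlenbeck [U] used chart-by-chart patching to compare two exact cocycles. In §4 we use the usual radial gauge and, as in [K], the usual partition-of-unity connection.

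### Definitions

Let $(X,Y)$ be a compact Hausdorff pair and $\mathcal U=\{U_1,\dots,U_n\}$ an open cover of $X$. Write $U_{ij}=U_i\cap U_j$, and so on; repeated indices are allowed. A *cochain* is a family of continuous unitary-valued functions $f_{ij}$ on the nonempty sets $U_{ij}$. It is a *cocycle* if $f_{ij}f_{jl}=f_{il}$ on $U_{ijl}$.

Let $P,Q$ be finitely generated projective Hilbert modules over a unital C\*-algebra $A$. A *system* $\mathfrak f=(f^1,f^2,f^0,u)$ consists of

- $\mathrm U(P)$-valued cochains $f^1,f^2$ on $\mathcal U$;
- a $\mathrm U(Q)$-valued cochain $f^0$ on $\mathcal U|_Y$;
- continuous functions $u_i:U_i\cap Y\to\mathrm U(P\oplus Q)$.

Let $\operatorname{dist}$ be the uniform distance between systems, taken over all components. Put $F^s=f^s|_Y\oplus f^0$ for $s=1,2$, and define the *mismatch*

$$\mu(\mathfrak f)=\max_{i,j}\ \sup_{U_{ij}\cap Y}\|u_iF^1_{ij}u_j^*-F^2_{ij}\|.$$

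Since all the factors are unitary,

$$\mu(\mathfrak f')\le\mu(\mathfrak f)+4\operatorname{dist}(\mathfrak f,\mathfrak f').\tag{1}$$

An *$(\varepsilon,\mathcal U)$-flat stably relative bundle* is a system in which the $f^s$ are cocycles with $\|f^s_{ij}(x)-f^s_{ij}(y)\|<\varepsilon$ for all $x,y$, the $u_i$ are constant, and $\mu<\varepsilon$. The case $Q=0$ gives *relative* bundles.

The cover is *good* if all nonempty intersections of members of $\mathcal U$, and of members of $\mathcal U|_Y$, are contractible.

### The monodromy theorem

Let $(X,Y)$ be a pair of connected finite CW complexes with a good cover $\mathcal U$. Choose a maximal tree $T_Y$ in the nerve of $\mathcal U|_Y$ and extend it to a maximal tree $T$ in the nerve of $\mathcal U$. A space is homotopy equivalent to the nerve of a good cover [Ha, §4G], so the edge-path presentation [S, §§3.6–3.7] gives

$$\Gamma=\pi_1(X)=\big\langle\,\sigma_{ij}\ (U_{ij}\ne\emptyset)\ \big|\ \sigma_{ij}\ (ij\in T),\ \ \sigma_{ij}\sigma_{jl}\sigma_{il}^{-1}\ (U_{ijl}\ne\emptyset)\,\big\rangle.\tag{2}$$

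The group $\Lambda=\pi_1(Y)$ has the analogous presentation. Denote the images of the generators by $\gamma_{ij}\in\Gamma$ and $\lambda_{ij}\in\Lambda$. The inclusion $Y\subset X$ sends $\lambda_{ij}$ to $\gamma_{ij}$.

Let $\mathrm{Bdl}^\varepsilon_T$ be the set of $(\varepsilon,\mathcal U)$-flat stably relative bundles that are *normalized*: $\|f^s_{ij}(x)-1\|<\varepsilon$ for every edge $ij$ of $T$ (of $T_Y$ when $s=0$).

Consider quadruples $\boldsymbol\pi=(\pi_1,\pi_2,\pi_0,u)$, where $\pi_1,\pi_2:\Gamma\to\mathrm U(P)$ and $\pi_0:\Lambda\to\mathrm U(Q)$ are maps sending the identity to $1$, and $u\in\mathrm U(P\oplus Q)$. Each determines a constant system

$$\big(\pi_1(\gamma_{ij}),\ \pi_2(\gamma_{ij}),\ \pi_0(\lambda_{ij}),\ u\big).\tag{3}$$

We apply $\operatorname{dist}$ and $\mu$ to $\boldsymbol\pi$ through (3). This recovers Kubota's distance between quasi-representations. It also lets us measure the distance from a quasi-representation to a bundle.

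The set $\mathrm{qRep}^\varepsilon$ of *stably relative $\varepsilon$-representations* consists of those $\boldsymbol\pi$ with $\mu(\boldsymbol\pi)<\varepsilon$ and

$$\|\pi_s(g)\pi_s(h)-\pi_s(gh)\|<\varepsilon$$

for all $g,h$ among the $\gamma_{ij}$ (among the $\lambda_{ij}$ when $s=0$).

**Theorem A** ([K, Theorem 6.12]). *There are a constant $C$, depending only on the nerves of $\mathcal U$ and $\mathcal U|_Y$, and maps*

$$\alpha:\mathrm{Bdl}^\varepsilon_T\to\mathrm{qRep}^{C\varepsilon},\qquad\beta:\mathrm{qRep}^\varepsilon\to\mathrm{Bdl}^{C\varepsilon}_T,$$

*defined for all $\varepsilon>0$ by rules independent of $\varepsilon$, such that for $\mathfrak v,\mathfrak v'\in\mathrm{Bdl}^\varepsilon_T$ and $\boldsymbol\pi,\boldsymbol\pi'\in\mathrm{qRep}^\varepsilon$,*

$$\begin{aligned}
\operatorname{dist}(\alpha\mathfrak v,\alpha\mathfrak v')&\le\operatorname{dist}(\mathfrak v,\mathfrak v')+C\varepsilon,&\quad\operatorname{dist}(\beta\alpha\mathfrak v,\mathfrak v)&\le C\varepsilon,\\
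\operatorname{dist}(\beta\boldsymbol\pi,\beta\boldsymbol\pi')&\le\operatorname{dist}(\boldsymbol\pi,\boldsymbol\pi')+C\varepsilon,&\quad\operatorname{dist}(\alpha\beta\boldsymbol\pi,\boldsymbol\pi)&\le C\varepsilon.
\end{aligned}$$

In particular, $C$ does not depend on $A$, $P$ or $Q$.

### The comparison theorem

Let $M$ be a compact Riemannian manifold with boundary $N$; neither need be connected. Take $A=\mathbb C$. A *stably relative vector bundle* consists of Hermitian bundles $E_1,E_2$ on $M$ and $E_0$ on $N$, with a unitary isomorphism

$$u:E_1|_N\oplus E_0\to E_2|_N\oplus E_0.$$

After adding a complement to make $E_0$ trivial, it defines a class in $K^0(M,N)$. We use only that this class is invariant under isomorphism and under homotopy of $u$. For small $\varepsilon$, an $(\varepsilon,\mathcal U)$-flat stably relative bundle also has a class, recalled in §4.

A *smooth $\varepsilon$-flat* stably relative bundle is a smooth one equipped with unitary connections $\nabla_1,\nabla_2,\nabla_0$ such that the three curvatures and the $1$-form

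$$\Delta=u(\nabla_1|_N\oplus\nabla_0)u^*-(\nabla_2|_N\oplus\nabla_0)$$

all have uniform operator norm less than $\varepsilon$.

**Theorem B** ([K, Theorem 4.10], in quantitative form). *Let $\mathcal U$ be any finite good cover of $(M,N)$. There are $C,\varepsilon_0>0$, depending only on $M$, its metric and $\mathcal U$, such that for $\varepsilon<\varepsilon_0$:*

1. *every $(\varepsilon,\mathcal U)$-flat stably relative bundle has the same class as a smooth $C\varepsilon$-flat one of the same ranks;*
2. *every smooth $\varepsilon$-flat stably relative bundle has the same class as a $(C\varepsilon,\mathcal U)$-flat one of the same ranks.*

A class is called (stably) almost flat if it has $\varepsilon$-flat (stably) relative representatives for arbitrarily small $\varepsilon$. Thus the smooth and topological notions of a (stably) almost flat class agree.

## 2. Correcting an approximate cocycle

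For an invertible element $b$ of a unital C\*-algebra, let $\operatorname{pol}(b)=b(b^*b)^{-1/2}$. This unitary depends continuously on $b$, and $\operatorname{pol}(ubv)=u\operatorname{pol}(b)v$ for unitaries $u,v$. Since $|1-y|\le|1-y^2|$ for $y\ge0$,

$$\|\operatorname{pol}(b)-b\|=\|1-(b^*b)^{1/2}\|\le\|1-b^*b\|.\tag{4}$$

The *defect* of a cochain $f$ at a point $x$ is

$$\delta_f(x)=\max\{\|f_{ij}(x)f_{jl}(x)-f_{il}(x)\|:x\in U_{ijl}\}.$$

**Lemma 1.** *Let $f$ be a cochain on a finite open cover of a compact Hausdorff space $X$, with values in the unitary group of a unital C\*-algebra. If $\delta_f\le1/9$ everywhere, there is a cocycle $Rf$ on the same cover with*

$$\|(Rf)_{ij}(x)-f_{ij}(x)\|\le2\delta_f(x)\qquad(x\in U_{ij}).$$

*Proof.* Fix continuous functions $\chi_k:X\to[0,1]$ with $\operatorname{supp}\chi_k\subset U_k$, such that at each point some $\chi_k$ equals $1$. For $k=1,\dots,n$ in turn, replace the current cochain $f$ by

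$$f'_{ij}=\operatorname{pol}(b_{ij}),\qquad b_{ij}=(1-\chi_k)f_{ij}+\chi_kf_{ik}f_{jk}^*.\tag{5}$$

The last term is extended by zero outside $U_k$. So $b_{ij}$ is continuous on $U_{ij}$, and nothing changes outside $U_k$.

Fix $x\in U_k$ and evaluate everything at $x$. Put $t=\chi_k(x)$, $\delta=\delta_f(x)\le1/9$ and $q=t(1-t)\delta^2$. The unitaries $c_{ij}=f_{ik}f_{jk}^*$ satisfy $c_{ij}c_{jl}=c_{il}$ exactly. Their differences $h_{ij}=c_{ij}-f_{ij}$ from $f$ satisfy

$$\|h_{ij}\|=\|f_{ik}-f_{ij}f_{jk}\|\le\delta.$$

Thus $b_{ij}=f_{ij}+th_{ij}$ is invertible, and $\|b_{ij}\|\le1$ by convexity. The identity

$$\big((1-t)a+tc\big)\big((1-t)a'+tc'\big)=(1-t)aa'+tcc'-t(1-t)(c-a)(c'-a')$$

gives

$$\begin{aligned}
b_{ij}^*b_{ij}&=1-t(1-t)h_{ij}^*h_{ij},\\
b_{ij}b_{jl}-b_{il}&=(1-t)(f_{ij}f_{jl}-f_{il})-t(1-t)h_{ij}h_{jl}.
\end{aligned}$$

By the first line and (4), $\|f'_{ij}-b_{ij}\|\le q$. Together with the second line, this yields

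$$\|f'_{ij}-f_{ij}\|\le t\delta+q,\qquad\delta_{f'}\le(1-t)\delta+4q.$$

In particular, $\delta_{f'}=0$ if $t=1$. Since $9q\le t\delta$, we also get

$$\|f'_{ij}-f_{ij}\|+2\delta_{f'}\le2\delta_f.\tag{6}$$

So the defect never increases at any point, and all $n$ steps are defined. At each point some step has $t=1$, so the final cochain $Rf$ is a cocycle. Summing (6) over the steps gives the estimate. ∎

If $\sup\delta_f>1/9$, define $Rf$ to be the trivial cocycle. Any two unitaries are at distance at most $2$, so for every cochain $f$,

$$\sup\|(Rf)_{ij}-f_{ij}\|\le18\sup\delta_f.\tag{7}$$

## 3. Proof of Theorem A

We construct $\alpha$ and $\beta$ so that each moves its argument by at most a constant times $\varepsilon$.

**The map $\beta$.** Let $\boldsymbol\pi\in\mathrm{qRep}^\varepsilon$. We have $\gamma_{ij}\gamma_{jl}=\gamma_{il}$ whenever $U_{ijl}\ne\emptyset$, and likewise in $\Lambda$. So the three cochains in (3) have defect less than $\varepsilon$. Apply $R$ to each, keep $u$, and call the result $\beta\boldsymbol\pi$. By (7),

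$$\operatorname{dist}(\beta\boldsymbol\pi,\boldsymbol\pi)<18\varepsilon.$$

The new transition functions therefore oscillate by less than $36\varepsilon$. On tree edges they are within $18\varepsilon$ of $1$. By (1), the mismatch is less than $73\varepsilon$. Hence $\beta\boldsymbol\pi\in\mathrm{Bdl}^{73\varepsilon}_T$.

**The map $\alpha$.** For each $g\in\Gamma$, fix a word $\tau(g)$ in the $\sigma_{ij}$ representing it, taking the empty word for the identity. The finitely many words

$$\tau(\gamma_{ij})\sigma_{ij}^{-1},\qquad\tau(g)\tau(h)\tau(gh)^{-1}\quad(g,h\in\{\gamma_{ij}\})\tag{8}$$

are trivial in $\Gamma$. So for some $L$, each is a product of at most $L$ conjugates of relators in (2) and their inverses. Do the same for $\Lambda$, enlarging $L$ if necessary. Also fix points $x_{ij}\in U_{ij}$.

Let $\mathfrak v=(v^1,v^2,v^0,u)\in\mathrm{Bdl}^\varepsilon_T$, and let $s\in\{1,2\}$. Define a homomorphism $\rho$ on the free group by $\rho(\sigma_{ij})=v^s_{ij}(x_{ij})$, and put $\pi_s=\rho\circ\tau$.

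The map $\rho$ sends each relator to within $3\varepsilon$ of $1$. For a tree edge, this is the normalization. For a triangle, compare with $v^s_{ij}(x)v^s_{jl}(x)v^s_{il}(x)^{-1}=1$ at a point $x\in U_{ijl}$.

The function $w\mapsto\|\rho(w)-1\|$ is subadditive and invariant under conjugation and inversion. It is therefore at most $3L\varepsilon$ on the words (8). This gives

$$\|\pi_s(\gamma_{ij})-v^s_{ij}(x)\|\le(3L+1)\varepsilon,\qquad\|\pi_s(g)\pi_s(h)-\pi_s(gh)\|\le3L\varepsilon$$

for $x\in U_{ij}$ and $g,h\in\{\gamma_{ij}\}$. Construct $\pi_0$ from $v^0$ in the same way over $Y$.

For an edge $ij$ of $T_Y$, both $v^1_{ij}\oplus v^0_{ij}$ and $v^2_{ij}\oplus v^0_{ij}$ are within $\varepsilon$ of $1$. Since $\mu(\mathfrak v)<\varepsilon$, we get $\|u_i-u_j\|=\|u_iu_j^*-1\|<3\varepsilon$. Fix a vertex $o$ of $T_Y$. Following the tree gives $\|u_i-u_o\|\le3n\varepsilon$ for all its vertices $i$. Set

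$$\alpha\mathfrak v=(\pi_1,\pi_2,\pi_0,u_o),\qquad D=\max\{18,\,3L+1,\,3n\}.$$

Then $\operatorname{dist}(\alpha\mathfrak v,\mathfrak v)\le D\varepsilon$, and (1) shows that $\alpha\mathfrak v\in\mathrm{qRep}^{5D\varepsilon}$.

**The four inequalities.** Each of $\alpha,\beta$ takes an object with parameter $\varepsilon$ to one with parameter $5D\varepsilon$, at distance at most $D\varepsilon$. By the triangle inequality, each map increases distances by at most $2D\varepsilon$, and each composite moves its argument by at most $(D+5D^2)\varepsilon$. Take $C=6D^2$, maximized over the finitely many choices of trees. ∎

**Remark (the formulas in [K]).** The last paragraph applies to any maps that have parameter $O(\varepsilon)$ and move their arguments by $O(\varepsilon)$. So the particular formulas do not matter. Kubota's $\alpha$ differs from ours by inserting products along $T$, which are within $n\varepsilon$ of $1$ for normalized bundles.

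For a constant cochain $a$, the formula for $\beta$ in the arXiv version of [K] (Lemma 4.4) reduces to a partition-of-unity average over $k$ of the unitaries $a_{ki}^*a_{kj}$. This is within $\varepsilon$ of $a_{ij}$, but in general it is not unitary, so it needs a further correction. Our $\beta$ gives an exact unitary cocycle within $O(\varepsilon)$ of that average.

## 4. Proof of Theorem B

Choose the $\chi_k$ smooth, and fix a smooth partition of unity $\{\eta_k\}$ subordinate to $\mathcal U$. Throughout, $\varepsilon$ is small, and constants in $O(\varepsilon)$ never depend on the bundles or their ranks.

### Nearby systems have the same class

Call a system *exact* if its cochains are cocycles and its mismatch is zero. An exact system is just a stably relative vector bundle written in local unitary frames, so it has a class in $K^0(M,N)$. Note that two unitary bundle isomorphisms at distance less than $1$ are homotopic: apply $\operatorname{pol}$ to the segment joining them.

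**Lemma 2.** *The following hold on any finite open cover, with a subordinate partition of unity $\{\eta_k\}$.*

*(a) Let $v,w$ be cocycles, and let $u_i$ be constant unitaries with $\|u_iv_{ij}u_j^*-w_{ij}\|\le r\le1/4$. Then*

$$\bar u_i=\operatorname{pol}(b_i),\qquad b_i=\sum_k\eta_k\,w_{ik}u_kv_{ki},$$

*satisfies $\bar u_iv_{ij}=w_{ij}\bar u_j$ and $\|\bar u_i-u_i\|\le3r$.*

*(b) Two exact systems at distance $r<1/7$ have the same class.*

*Proof.* (a) Each unitary $w_{ik}u_kv_{ki}$ is within $r$ of $u_i$. Hence $\|b_i-u_i\|\le r$ and $\|b_i\|\le1$, so $b_i$ is invertible and $\|1-b_i^*b_i\|\le2r$. The estimate follows from (4). The cocycle identities give $b_iv_{ij}=w_{ij}b_j$, and we apply $\operatorname{pol}$ to both sides.

(b) Part (a) with $u_i=1$ identifies the three pairs of bundles by isomorphisms that are locally within $3r$ of $1$. Under these identifications the two boundary isomorphisms differ by at most $7r<1$, so they are homotopic. ∎

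The class $[\mathfrak v]$ of an $(\varepsilon,\mathcal U)$-flat stably relative bundle is defined by replacing $u$ with a nearby $\bar u$ that makes the system exact. Part (a) provides one within $3\varepsilon$. All choices at distance less than $1/2$ from $u$ are homotopic, so this agrees with [K, Definition 3.9]. By part (b):

> $(*)$ If an exact system is within $O(\varepsilon)$ of an $O(\varepsilon)$-flat bundle $\mathfrak v$, then its class is $[\mathfrak v]$. It suffices that this hold after restriction to an open cover $\{V_i\}$ with $V_i\subset U_i$.

We also use three standard formulas. Suppose a smooth exact system $(f^1,f^2,f^0,u)$ carries connections with local forms $\theta^s_i$ and curvatures $\Omega^s_i$. Put $\Theta^s_i=\theta^s_i|_N\oplus\theta^0_i$ for $s=1,2$. Then

$$\begin{gathered}
\Omega^s_i=d\theta^s_i+\theta^s_i\wedge\theta^s_i,\qquad df^s_{ij}=f^s_{ij}\theta^s_j-\theta^s_if^s_{ij},\\
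\Delta_i=u_i\,du_i^*+u_i\Theta^1_iu_i^*-\Theta^2_i.
\end{gathered}\tag{9}$$

### From topological to smooth

Let $b$ be a smooth matrix function with $\|b\|\le1$, and suppose $z=1-b^*b$ has norm at most $1/2$. Differentiate the binomial series for $\operatorname{pol}(b)=b(1-z)^{-1/2}$ term by term. Its coefficients are positive and $\|dz\|\le2\|db\|$, so

$$\|d\operatorname{pol}(b)\|\le(2^{1/2}+2^{3/2})\|db\|\le5\|db\|.\tag{10}$$

Let $\mathfrak v=(v^1,v^2,v^0,u)$ be $(\varepsilon,\mathcal U)$-flat. Evaluating each $v^s_{ij}$ at one point gives constant cochains $a^s$ of defect less than $3\varepsilon$. The cocycles $f^s=Ra^s$ are smooth and within $7\varepsilon$ of $v^s$. By (10), each step (5) satisfies, in the uniform norm over all indices,

$$\|df'\|\le5\big(2\|df\|+3\varepsilon\|d\chi_k\|\big).$$

We start from constants and take $n$ steps, so $df^s_{ij}=O(\varepsilon)$.

By (1), the system $(f^1,f^2,f^0,u)$ has mismatch $O(\varepsilon)$. Apply Lemma 2(a) on $N$ to $F^1$, $F^2$ and $u$. In

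$$b_i-u_i=\sum_k\eta_k\,\big(F^2_{ik}u_kF^1_{ki}-u_i\big),$$

each bracket and its differential are $O(\varepsilon)$. So $d\bar u_i=O(\varepsilon)$ by (10). The smooth exact system $(f^1,f^2,f^0,\bar u)$ has class $[\mathfrak v]$ by $(*)$.

On each bundle, average the trivial connections of the local frames with weights $\eta_k$. The resulting unitary connection has

$$\theta^s_i=\sum_k\eta_kf^s_{ik}\,df^s_{ki},\qquad d\theta^s_i=\sum_kd(\eta_kf^s_{ik})\wedge df^s_{ki}.$$

Both are $O(\varepsilon)$. By (9), so are the curvatures and $\Delta$. This proves part 1.

### From smooth to topological

Take a smooth $\varepsilon$-flat stably relative bundle. Say that a quantity is *locally $O(\varepsilon)$* if it is $O(\varepsilon)$ on each compact subset of its domain, with a constant that may depend on that subset.

Since $U_i$ is contractible, smooth approximation gives a smooth homotopy $H:U_i\times[0,1]\to U_i$ from a constant map to the identity. We fix $H$ independently of the bundles. For $s=1,2$, parallel transport of one orthonormal basis along the paths $t\mapsto H_t(x)$ gives a frame of $H^*E_s$.

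In this frame the connection form $\theta$ has no $dt$ component and vanishes at $t=0$. Hence $\partial_t\theta(\xi)$ is the pulled-back curvature evaluated on $(\partial_t,\xi)$. At $t=1$ we obtain a frame of $E_s|_{U_i}$ with

$$\|\theta^s_i(\xi)\|\le\varepsilon\int_0^1|\partial_tH|\,|dH_t(\xi)|\,dt.$$

So $\theta^s_i$ is locally $O(\varepsilon)$. Do the same for $E_0$ on $U_i\cap N$.

These frames give an exact system $\mathfrak f$. By (9), all its component functions have differentials that are locally $O(\varepsilon)$. Their domains are connected, since the cover is good. In a connected manifold, the points of a compact set can be joined by paths of bounded length inside a larger compact set. Thus the component functions oscillate by $O(\varepsilon)$ on each compact set.

Fix an open cover $\mathcal V=\{V_i\}$ with $\overline{V_i}\subset U_i$, such that $\mathcal V$ and $\mathcal V|_N$ have the same nerves as $\mathcal U$ and $\mathcal U|_N$. To obtain one, pick a point in each nonempty intersection and enlarge any shrinking of $\mathcal U$ by small neighbourhoods of these points.

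Evaluate each component of $\mathfrak f|_{\mathcal V}$ at one point. This gives a constant system $\mathfrak a$ within $O(\varepsilon)$ of $\mathfrak f|_{\mathcal V}$, so its defects and mismatch are $O(\varepsilon)$. Since the nerves agree, $\mathfrak a$ is also a constant system on $\mathcal U$, with the same bounds.

Apply $R$ to its three cochains on $\mathcal U$ and $\mathcal U|_N$. By Lemma 1 and (1), the result is an $(O(\varepsilon),\mathcal U)$-flat stably relative bundle $\mathfrak v$. It is within $O(\varepsilon)$ of $\mathfrak f$ over $\mathcal V$, so by $(*)$ it represents the given class. This proves part 2. ∎
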